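\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\seq}{\mathbin{\vartriangleleft}}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\MLL}{\mathsf{MLL}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\aid}{\mathsf{ai}{\downarrow}}
\newcommand{\aiu}{\mathsf{ai}{\uparrow}}
\newcommand{\qd}{\mathsf{q}{\downarrow}}
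\newcommand{\qu}{\mathsf{q}{\uparrow}}
\newcommand{\sw}{\mathsf{s}}

\title{Daimons over nets for BV: correctness is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is $\NP$-complete to decide whether given axiom links come from a proof of Guglielmi's system $\BV$, and that the problem remains hard among the proof nets of pomset logic. Hence $\BV$ has no correctness criterion by switchings or by efficient tests, unless $\NP=\coNP$. The main tool is a calculus of daimons whose irreversible step splits a net into a past and a future.
\end{abstract}

\section*{Introduction}

A cut-free proof of multiplicative linear logic ($\MLL$) can be summarised by its conclusion and by the axiom links that pair its atoms \cite{Gir87}. Many pairings come from no proof, and a \emph{correctness criterion} recognises the good ones without searching for a derivation. The standard example is the criterion of Danos and Regnier \cite{DR89}: a net is correct when it passes every test in a certain family, each test being small and easy to run. A failed test is then a short certificate of incorrectness.

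We are concerned with the extension of $\MLL$ by \emph{seq} ($\seq$), a self-dual and non-commutative connective. It has been studied along two lines, which Table~\ref{tab:intro} compares.

The first line starts from a criterion. C.~Retor\'e's \emph{pomset logic} \cite{Ret97,Ret20} declares a net correct when it contains no cycle of a certain kind.

The second line starts from inference rules. A.~Guglielmi's system $\BV$ \cite{Gug07} is at the origin of deep inference, and A.~Tiu showed that its rules must be allowed to act at any depth \cite{Tiu06}. Every proof of $\BV$ gives a proof net of pomset logic. The converse was conjectured for about twenty years, and it would have provided $\BV$ with a criterion. L.~T.~D.~Nguy\~{\^e}n and L.~Stra{\ss}burger refuted it, and also proved that Retor\'e's criterion is $\coNP$-complete \cite{NS22,NS23}.

This left open the problem of finding a correctness criterion for $\BV$. To our knowledge, even the complexity of recognising its nets was unknown. The $\NP$-completeness of provability in $\BV$, due to O.~Kahramano\u{g}ullar{\i} \cite{Kah08}, does not decide the matter. That hardness comes from guessing the axiom links, and it is already present in $\MLL$, where checking given links is easy.

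\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
 & provability & correctness of given axiom links\\
\hline
$\MLL$ & $\NP$-complete \cite{Kan94} & $\mathsf{NL}$-complete \cite{JM11}\\
\hline
pomset logic & $\Sigma_2^p$-complete \cite{NS23} & $\coNP$-complete \cite{NS23}\\
\hline
$\BV$ & $\NP$-complete \cite{Kah08} & $\NP$-complete (Theorem~\ref{thm:main})\\
\hline
\end{tabular}
\caption{Provability and correctness in three multiplicative logics.}\label{tab:intro}
\end{table}

We answer the problem in the negative. Correctness for $\BV$ is $\NP$-complete, and it stays hard on nets known to satisfy Retor\'e's criterion. So no family of efficient tests characterises the nets of $\BV$, even as a supplement to that criterion, unless $\NP=\coNP$. Without any complexity assumption, we also show that the criterion cannot be repaired by forbidding finitely many subnets. Complexity has been used in a similar way to rule out a proof system for pomset logic \cite{NS23} and canonical nets for $\MLL$ with units \cite{HH14}.

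Our terminology comes from the linear realisability of A.~Ragot, T.~Seiller and L.~Tortora de Falco \cite{RST24}. In their model a generalised axiom, or \emph{daimon} \cite{Gir01}, may be cut against a connective. Against a $\parr$ it divides in two and distributes its other outputs between the halves. This step is irreversible and mirrors a choice in proof search. Two nets are orthogonal when \emph{some} sequence of choices succeeds, and a net is studied by confronting it with well-chosen opponents.

A similar choice arises in $\BV$, although no theorem of \cite{RST24} is needed. An axiom with a pending cut against a $\parr$ behaves as a single event until the cut is eliminated, and as several events afterwards. In other words it has a duration. To eliminate the cut, one must first bring the two ends of the axiom together, and this may require an irreversible division of the context into a past and a future. We build a net of five such axioms in which a division is unavoidable and can be made at four places: it is a clause with four literals. We then show that opponents can observe the divisions made by an \emph{arbitrary} proof of $\BV$, however deep they occur.

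Two further debts should be mentioned. Reading a formula as a graph whose edges accumulate during proof search is due to Guglielmi and Retor\'e. Encoding satisfiability by disjunctive constraints on time intervals is familiar from temporal reasoning \cite{GS93}.

\medskip\noindent\textbf{Outline.}
In Section~\ref{sec:bv} we recall $\BV$ and attach an order graph to nets and to proofs. In Section~\ref{sec:daimons} we introduce daimons, their reduction and orthogonality, and we prove that reduction is adequate for $\BV$ (Theorem~\ref{thm:adequacy}). In Section~\ref{sec:tests} we define tests and show that they constrain all the stages of a proof at once (Theorem~\ref{thm:observation}). In Section~\ref{sec:clause} we study the clause net. In Section~\ref{sec:hard} we prove $\NP$-completeness (Theorem~\ref{thm:main}) and draw its consequences. The proofs that do not follow their statement are given in the appendices.

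\section{System BV and its nets}\label{sec:bv}

We recall the system and the two published results that we use. We then record how the order between atoms evolves along a proof.

\subsection{Formulas and derivations}

Fix a countable set of \emph{variables}. The \emph{atoms} of a variable $a$ are $a$ and $a^\bot$. Formulas are given by
\[
A,B \;::=\; \circ \mid a \mid a^\bot \mid A\otimes B \mid A\parr B \mid A\seq B .
\]
They are taken modulo the least congruence for which the three connectives are associative with unit $\circ$, and $\otimes$ and $\parr$ are commutative. A \emph{context} $C[\ ]$ is a formula with one hole.

\begin{definition}
The rules of $\BV$ are the following. They are written from premise to conclusion and may be applied in any context.
\[
\begin{array}{lrcl}
(\aid) & \circ &\to& a\parr a^\bot\\
(\sw) & (A\parr B)\otimes D &\to& A\parr(B\otimes D)\\
(\qd) & (A\parr B)\seq(A'\parr B') &\to& (A\seq A')\parr(B\seq B')
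\end{array}
\]
A \emph{proof} of $F$ is a sequence $\circ=F_0\to F_1\to\dots\to F_m=F$. The formulas $F_i$ are its \emph{stages}.
\end{definition}

\begin{theorem}[\cite{Gug07}, \cite{Kah08}]\label{thm:known}\leavevmode
\begin{enumerate}
\item Applying one of the following rules, in any context, to a provable formula gives a provable formula:
\[
(\aiu)\quad a\otimes a^\bot\to\circ,
\qquad
(\qu)\quad (A\seq A')\otimes(B\seq B')\to(A\otimes B)\seq(A'\otimes B').
\]
\item Provability in $\BV$ is in $\NP$.
\end{enumerate}
\end{theorem}

\begin{notation}
For a set $V$ of variables, $A\setminus V$ is obtained from $A$ by replacing the atoms of these variables by $\circ$. We say that $V$ has been \emph{erased}.
\end{notation}

\begin{lemma}\label{lem:basic}
\textup{(1)} For every context $C$ we have $C[A\parr B]\to^* C[A]\parr B$.
\textup{(2)} If $A\to^*B$ then $A\setminus V\to^* B\setminus V$.
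\end{lemma}

\subsection{Nets and order graphs}

\begin{definition}
A \emph{net} is a formula in which each variable that occurs does so exactly twice, once as $a$ and once as $a^\bot$. Its variables are also called its \emph{axioms}. A net is \emph{correct} when it is provable in $\BV$. A \emph{subnet} of $F$ is a net $F\setminus V$.
\end{definition}

\begin{remark}
A formula with axiom links becomes a net when each link is given its own variable. The links come from a proof of $\BV$ exactly when this net is correct. Nets are called balanced formulas in \cite{NS23}. Every stage of a proof of a net is itself a net.
\end{remark}

\begin{definition}
Let $x$ and $y$ be two atom occurrences of a formula $F$. We say that $x$ \emph{precedes} $y$, and write $x<y$, when the smallest subformula containing both has the form $A\seq B$ with $x$ in $A$ and $y$ in $B$. This does not depend on the syntax tree chosen for $F$.

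The \emph{order graph} $\G(F)$ of a net is the directed graph on its variables with an arc from $a$ to $b$ whenever an atom of $a$ precedes an atom of $b$. Loops count as cycles. For a proof $\pi$ of a net, $\G(\pi)$ is the union of the order graphs of its stages.
\end{definition}

\begin{proposition}\label{prop:persist}
Let $F_0\to\dots\to F_m$ be a proof of a net.
\begin{enumerate}
\item If $x$ and $y$ occur in $F_i$, and $x<y$ in $F_m$, then $x<y$ in $F_i$.
\item Each graph $\G(F_i)$ is acyclic.
\end{enumerate}
\end{proposition}

\section{Daimons and orthogonality: Adequacy}\label{sec:daimons}

We isolate a small calculus in which proofs of $\BV$ are easy to build. As usual in proof nets, a cut is represented by a tensor. The calculus has one step that eliminates a cut and one step that makes a choice.

\begin{definition}
A \emph{daimon} is a pair $(k,I)$, where $k$ is a variable, its \emph{key}, and $I$ is a possibly empty $\parr$ of atoms, its \emph{ports}. Its two \emph{outputs} are the formulas $k\otimes I$ and $k^\bot$. An ordinary axiom $a$ is identified with the daimon $(a,\circ)$.

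A \emph{frame} is a formula built with $\circ$, $\parr$ and $\seq$ from \emph{leaves}, each leaf being an atom or an output of a daimon. For a set $L$ of leaves of a frame $\Phi$, we write $\overline L$ for its complement, and $\Phi|_L$ for the frame in which the leaves of $\overline L$ are replaced by $\circ$. The set $L$ is \emph{initial} when no leaf of $\overline L$ precedes a leaf of $L$.
\end{definition}

\begin{definition}\label{def:red}
The \emph{reduction} of frames is generated by two steps, which may be applied to any subframe:
\[
\begin{array}{lrcll}
(\mathsf{fire}) & (k\otimes I)\parr k^\bot &\red& I, & \text{the ports becoming leaves;}\\
(\mathsf{split}) & \Phi &\red& \Phi|_L\seq\Phi|_{\overline L}, & \text{for an initial set $L$ of leaves of $\Phi$.}
\end{array}
\]
Two frames $\Phi$ and $\Psi$ are \emph{orthogonal}, written $\Phi\perp\Psi$, when some reduction of $\Phi\parr\Psi$ ends in $\circ$.
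\end{definition}

\begin{remark}
The step $(\mathsf{split})$ plays the part of the irreversible cut of \cite{RST24}. It makes every leaf of $L$ precede every leaf of $\overline L$, and a bad choice can create a cycle. Before a daimon is fired, all its ports fall on the same side of any split. Afterwards they can be separated. It is therefore useful to fire early, but firing may first require a split.
\end{remark}

\begin{theorem}[Adequacy]\label{thm:adequacy}
If $\Phi\red^*\Psi$ then $\Psi\to^*\Phi$ in $\BV$. In particular, if $\Phi\perp\Psi$ then $\Phi\parr\Psi$ is provable.
\end{theorem}

\begin{proposition}\label{prop:gather}\leavevmode
\begin{enumerate}
\item If $C$ is a frame with a hole, then $C[\Phi]\parr\Psi\red^* C[\Phi\parr\Psi]$.
\item A tensor-free net whose order graph is acyclic reduces to $\circ$.
\end{enumerate}
\end{proposition}

\begin{remark}
We do not claim that every correct frame reduces to $\circ$. A proof of $\BV$ can also move material inside a tensor, and can remove ports before their key. Our lower bound must account for all such proofs, which is the purpose of the next section.
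\end{remark}

\section{Tests and observers}\label{sec:tests}

A test orients the tensors of a net. A correct net passes all its tests, but this only says something about the last stage of a proof. By adding opponents to the net, we make the same tests speak about every stage.

\begin{definition}
Fix a syntax tree of a net $F$. A \emph{test} $\tau$ replaces each tensor $A\otimes B$ of this tree by $A\seq B$ or by $B\seq A$. The resulting tensor-free net is written $F^\tau$. The net $F$ \emph{passes} $\tau$ when $\G(F^\tau)$ is acyclic.
\end{definition}

\begin{proposition}\label{prop:tests}
A correct net passes all its tests.
\end{proposition}
\begin{proof}
The replacement of $A\otimes B=(A\seq\circ)\otimes(\circ\seq B)$ by $A\seq B$ is an instance of $(\qu)$, and $\otimes$ is commutative. So $F^\tau$ is correct by Theorem~\ref{thm:known}, and its order graph is acyclic by Proposition~\ref{prop:persist}.
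\end{proof}

\begin{remark}\label{rem:pomset}
A net that passes all its tests is a proof net of pomset logic. Indeed, Retor\'e's criterion, in the form used in \cite{NS23}, forbids the chordless cycles that alternate between axiom links and edges of the formula. Such an edge goes from $x$ to $y$ when $x<y$, or when $x$ and $y$ lie on opposite sides of a tensor. Two edges of a cycle that come from the same tensor produce a chord. A chordless cycle thus uses each tensor at most once, and it gives a cycle of $\G(F^\tau)$ for a suitable $\tau$.
\end{remark}

An \emph{observer} is an opponent $u^\bot\seq v^\bot$ that insists on an order between two atoms. It can be added whenever the proof has committed to this order, at whatever stage.

\begin{lemma}[Observer]\label{lem:observer}
Let $\pi$ be a proof of a net $F$, and suppose that $x<y$ at some stage of $\pi$. Let $u,v$ be fresh variables, and let $F^+$ be $F$ with $x$ replaced by $x\seq u$ and $y$ replaced by $v\seq y$. Then the net
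\[
F^+\parr(u^\bot\seq v^\bot)
\]
has a proof $\pi'$ such that every relation $x'<y'$ holding at a stage of $\pi$ also holds at a stage of $\pi'$.
\end{lemma}

\begin{theorem}[Observation]\label{thm:observation}
For every proof $\pi$ of a net $F$ and every test $\tau$ of $F$, the graph $\G(F^\tau)\cup\G(\pi)$ is acyclic.
\end{theorem}
\begin{proof}
Let $(x_1,y_1),\dots,(x_r,y_r)$ be all the pairs of atoms such that $x_j<y_j$ at some stage of $\pi$. Apply Lemma~\ref{lem:observer} to these pairs in turn. We obtain a correct net $H$ with new variables $u_j,v_j$, in which
\[
x_j<u_j,\qquad u_j^\bot<v_j^\bot,\qquad v_j<y_j\qquad(1\le j\le r).
\]
The construction adds no tensor and does not change the connective that separates two atoms of $F$. So $\tau$ is a test of $H$, the graph $\G(H^\tau)$ contains $\G(F^\tau)$, and each arc of $\G(\pi)$ is simulated in $\G(H^\tau)$ by a path of length three. By Proposition~\ref{prop:tests}, $\G(H^\tau)$ is acyclic.
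\end{proof}

\section{The clause net}\label{sec:clause}

We now build a frame that forces a choice. Its five daimons should be pictured as five consecutive time intervals. Each interval may overlap the next one, but it ends before any later one starts. We show that the frame can be reduced if any one of the four overlaps is given up, and that every proof of $\BV$ gives up one of them.

\begin{definition}\label{def:clause}
Let $S_1,\dots,S_4,E_1,\dots,E_4$ be possibly empty $\parr$'s of variables, no variable occurring twice,\footnote{One may read $E_i$ as the end of the $i$th interval and $S_i$ as the start of the next one.} and put $S_0=E_5=\circ$. The variables of $S_i$ and of $E_i$ are said to have \emph{rank} $i$. Take fresh keys $k_1,\dots,k_5$ and the daimons
\[
d_i=(k_i,\;S_{i-1}\parr E_i)\qquad(1\le i\le5).
\]
The \emph{clause net} is the frame
\[
\Gamma\;=\;\bigl(d_1\seq(d_3\parr d_4)\bigr)\;\parr\;\bigl((d_1\parr d_2)\seq(d_4\parr d_5)\bigr)\;\parr\;\bigl((d_2\parr d_3)\seq d_5\bigr).
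\]
Here the leftmost occurrence of $d_i$ stands for the output $k_i\otimes(S_{i-1}\parr E_i)$, and the other one for $k_i^\bot$. The three displayed operands of $\parr$ are the \emph{components} of $\Gamma$. The frame $\Gamma$ becomes a net once an opponent supplies the duals of its ports.
\end{definition}

\begin{remark}\label{rem:shape}
The following properties are read off the definition.
\begin{enumerate}
\item[(a)] If an output of $d_i$ precedes an output of $d_j$, then $j\ge i+2$.
\item[(b)] The two outputs of a daimon lie in different components.
\item[(c)] Any two components contain, together, an output of each of the five daimons.
\end{enumerate}
\end{remark}

\begin{proposition}\label{prop:reduce}
For each $i\in\{1,2,3,4\}$, the frame $\Gamma$ reduces to a tensor-free formula $N_i$ on its ports such that, whenever $x<y$ in $N_i$,
\begin{itemize}
\item either the rank of $x$ is smaller than the rank of $y$,
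\item or $x$ occurs in $E_i$ and $y$ occurs in $S_i$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:choice}
Let $\pi$ be a proof of a net of the form $\Gamma\parr H$. Then $\G(\pi)$ has an arc from $k_i$ to $k_{i+1}$ for some $i\in\{1,2,3,4\}$.
\end{proposition}

\begin{example}\label{ex:small}
Let each $S_i$ be a single variable $s_i$, and each $E_i$ a single variable $e_i$. The net
\[
\Gamma\parr(s_1^\bot\seq e_1^\bot)\parr(s_2^\bot\seq e_2^\bot)\parr(s_3^\bot\seq e_3^\bot)\parr(s_4^\bot\seq e_4^\bot)
\]
demands all four overlaps, and it is not correct. Indeed, a proof would give an arc from $k_i$ to $k_{i+1}$ for some $i$. Choose a test that puts $k_{i+1}$ before its ports and $k_i$ after its ports. Then $k_i,k_{i+1},s_i,e_i$ form a cycle, which contradicts Theorem~\ref{thm:observation}.
\end{example}

\section{NP-completeness}\label{sec:hard}

We give one clause net to each clause of a propositional formula, and we let an opponent forbid contradictory choices.

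Call \emph{4-CNF} a conjunction of clauses, each made of exactly four literals on four distinct propositional variables. Satisfiability of 4-CNFs is $\NP$-complete: in a 3-CNF with three distinct variables per clause, replace each clause $c$ by $(c\vee Z)\wedge(c\vee\neg Z)$, with $Z$ fresh.

\begin{notation}
Let $\varphi$ be a 4-CNF on $X_1,\dots,X_n$. We list the literals of each clause in increasing order of their variable. An \emph{occurrence} $o=(c,i)$ is the $i$th literal of the clause $c$, and $j(o)$ is the index of its variable. Thus $j(c,1)<\dots<j(c,4)$. Two occurrences are \emph{opposite} when one literal is the negation of the other. In that case they belong to different clauses.
\end{notation}

\begin{definition}\label{def:Fphi}
For each ordered pair $(o,o')$ of opposite occurrences, take two fresh variables $s_{oo'}$ and $e_{oo'}$. For each occurrence $o$ put
\[
S_o=\bigparr_{o'} s_{oo'},\qquad E_o=\bigparr_{o'} e_{o'o},
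\]
where $o'$ ranges over the occurrences opposite to $o$. For each clause $c$, let $\Gamma_c$ be the clause net with $S_i=S_{(c,i)}$ and $E_i=E_{(c,i)}$. We write $d_{c,i}$ for its daimons and $k_{c,i}$ for their keys. Finally, put
\[
\Gamma_\varphi=\bigparr_{c}\Gamma_c,\qquad
T_\varphi=\bigparr_{(o,o')}\bigl(s_{oo'}^\bot\seq e_{oo'}^\bot\bigr),\qquad
F_\varphi=\Gamma_\varphi\parr T_\varphi .
\]
\end{definition}

The formula $F_\varphi$ is a net, and it can be computed from $\varphi$ in polynomial time.

\begin{theorem}\label{thm:equiv}
For every 4-CNF $\varphi$, the following statements are equivalent:
\begin{enumerate}
\item $\varphi$ is satisfiable;
\item $\Gamma_\varphi\perp T_\varphi$;
\item $F_\varphi$ is correct.
\end{enumerate}
\end{theorem}
\begin{proof}
$1\Rightarrow2$. Fix a satisfying assignment. We give a time $t$ to the ports of each occurrence $o$:
\[
\begin{array}{c|cc}
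 & \text{variables of }S_o & \text{variables of }E_o\\
\hline
o\text{ true} & 4j(o)+2 & 4j(o)+1\\
o\text{ false} & 4j(o) & 4j(o)+3
\end{array}
\]
If $o$ and $o'$ are opposite, then $j(o)=j(o')$ and exactly one of them is true. Since $s_{oo'}$ is in $S_o$ and $e_{oo'}$ is in $E_{o'}$, we get $t(s_{oo'})<t(e_{oo'})$ in both cases. So $t$ increases along the arcs contributed by $T_\varphi$.

In each clause $c$ choose a true occurrence $(c,i)$, and reduce $\Gamma_c$ to the formula $N_i$ of Proposition~\ref{prop:reduce}. An arc of $N_i$ that increases the rank also increases $j$, and hence $t$. Any other arc goes from $E_{(c,i)}$ to $S_{(c,i)}$, and it increases $t$ because $(c,i)$ is true. We have reduced $F_\varphi$ to a tensor-free net with an acyclic order graph. This net reduces to $\circ$ by Proposition~\ref{prop:gather}.

$2\Rightarrow3$. This is Theorem~\ref{thm:adequacy}.

$3\Rightarrow1$. Let $\pi$ be a proof of $F_\varphi$. Say that $(c,i)$ is \emph{chosen} when $\G(\pi)$ has an arc from $k_{c,i}$ to $k_{c,i+1}$. By Proposition~\ref{prop:choice}, every clause has a chosen occurrence.

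Suppose that two opposite occurrences $o=(c,i)$ and $o'=(c',i')$ are both chosen. The daimons $d_{c,i}$, $d_{c,i+1}$, $d_{c',i'}$ and $d_{c',i'+1}$ are distinct. So there is a test $\tau$ that puts $k_{c,i+1}$ and $k_{c',i'+1}$ before their ports, and $k_{c,i}$ and $k_{c',i'}$ after their ports. Now $s_{oo'}$ is a port of $d_{c,i+1}$ and $e_{oo'}$ is a port of $d_{c',i'}$, and symmetrically for $s_{o'o}$ and $e_{o'o}$. Therefore
\[
k_{c,i},\quad k_{c,i+1},\quad s_{oo'},\quad e_{oo'},\quad k_{c',i'},\quad k_{c',i'+1},\quad s_{o'o},\quad e_{o'o}
\]
form, in this order, a cycle of $\G(F_\varphi^\tau)\cup\G(\pi)$. This contradicts Theorem~\ref{thm:observation}. Hence the chosen literals can all be made true at once, and they satisfy $\varphi$.
\end{proof}

Tests applied to $F_\varphi$ alone reveal nothing about $\varphi$.

\begin{proposition}\label{prop:passes}
For every 4-CNF $\varphi$, satisfiable or not, $F_\varphi$ passes all its tests.
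\end{proposition}

\begin{theorem}[$\NP$-completeness]\label{thm:main}
Deciding whether a net is correct for $\BV$ is $\NP$-complete. The problem remains $\NP$-hard when the input is promised to be a proof net of pomset logic.
\end{theorem}
\begin{proof}
The problem is in $\NP$ by Theorem~\ref{thm:known}. The map $\varphi\mapsto F_\varphi$ is a reduction from satisfiability by Theorem~\ref{thm:equiv}. Its values are proof nets of pomset logic by Proposition~\ref{prop:passes} and Remark~\ref{rem:pomset}.
\end{proof}

To state the consequence for criteria, we use a deliberately generous definition. It allows for switchings, trips, forbidden cycles, and opponents of polynomial size whose interaction with the net is evaluated in polynomial time.

\begin{definition}
A \emph{criterion by tests} for $\BV$ consists of a polynomial $p$ and a polynomial-time predicate $P$ with the following property. A proof net $F$ of pomset logic is correct for $\BV$ if and only if $P(F,w)$ holds for all binary words $w$ of length at most $p(|F|)$.
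\end{definition}

\begin{corollary}\label{cor:nocrit}\leavevmode
\begin{enumerate}
\item Unless $\NP=\coNP$, there is no criterion by tests for $\BV$.
\item Unless $\mathsf{P}=\NP$, no polynomial-time algorithm turns every correct net into a proof.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) By such a criterion, $\varphi$ is unsatisfiable exactly when $P(F_\varphi,w)$ fails for some short $w$. This puts unsatisfiability in $\NP$.
(2) Run the algorithm on $F_\varphi$ within its time bound and check whether the output is a proof of $F_\varphi$. This decides satisfiability.
\end{proof}

\begin{remark}
These statements concern nets made of axiom links only. A net can of course be enriched with a certificate, such as a derivation. If certificates are short and can be checked in polynomial time, the argument for (2) shows that they cannot be recovered efficiently from the links, unless $\mathsf{P}=\NP$.
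\end{remark}

The next corollary needs no complexity assumption. It shows that $\BV$ is not obtained from pomset logic by excluding finitely many subnets.

\begin{corollary}\label{cor:finite}
For every $m$ there is a proof net of pomset logic that is not correct for $\BV$, although all its subnets with at most $m$ axioms are.
\end{corollary}

Finally, hardness already holds for implications between \emph{linear} formulas, that is, formulas with no negated atom and no repeated variable. Negation exchanges $\otimes$ and $\parr$, and satisfies $(A\seq B)^\bot=A^\bot\seq B^\bot$.

\begin{corollary}\label{cor:linear}
Given two linear formulas $A$ and $B$ on the same variables, it is $\NP$-complete to decide whether $A^\bot\parr B$ is provable in $\BV$.
\end{corollary}

\appendix

\section{Complements to Section~\ref{sec:bv}}

\subsection{Elementary derivations -- proof of Lemma~\ref{lem:basic}}

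(1) By induction on $C$, it is enough to move $B$ across one connective. For $\parr$ this is an equality. For $\otimes$ it is the rule $(\sw)$. For $\seq$ we use $(\qd)$ with a unit:
\[
(A\parr B)\seq(D\parr\circ)\to(A\seq D)\parr B,
\qquad
(D\parr\circ)\seq(A\parr B)\to(D\seq A)\parr B .
\]

(2) Erasure respects the congruence. It sends instances of $(\sw)$ and $(\qd)$ to instances of the same rules. It sends an instance of $(\aid)$ to an instance of $(\aid)$ or to an equality. \qed

\subsection{Order graphs -- proof of Proposition~\ref{prop:persist}}

(1) It suffices to consider one step. The rules $(\aid)$ and $(\sw)$ do not change the relation $<$ between the atoms of their premise. The rule $(\qd)$ removes the pairs from $A$ to $B'$ and from $B$ to $A'$, and changes nothing else. So if two atoms of the premise satisfy $x<y$ in the conclusion, they do so in the premise.

(2) First note that $<$ is transitive. Suppose that $x<z$ and $z<y$. The two $\seq$-nodes witnessing these relations are distinct ancestors of $z$ in the syntax tree. The one nearer the root has $x$ on its left and $y$ on its right, so $x<y$.

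We now argue by induction on $i$. The graph $\G(\circ)$ is empty, and by (1) the rules $(\sw)$ and $(\qd)$ add no arc. Suppose that $F_i\to F_{i+1}$ introduces $a\parr a^\bot$. There is no loop at $a$, and the arcs between the other variables are unchanged. So a shortest cycle of $\G(F_{i+1})$, if there is one, passes through $a$, with arcs from some $b\neq a$ to $a$ and from $a$ to some $b'\neq a$.

Every other atom has the same relation to $a$ as to $a^\bot$. Hence there are atoms $x$ of $b$ and $y$ of $b'$ with $x<a<y$. By transitivity $x<y$. We can therefore bypass $a$ and obtain a cycle of $\G(F_i)$, a contradiction. \qed

\section{Complements to Section~\ref{sec:daimons}}

\subsection{Adequacy -- proof of Theorem~\ref{thm:adequacy}}

The rules of $\BV$ apply in any context, so it suffices to treat the two steps of Definition~\ref{def:red}. For $(\mathsf{fire})$, the rules $(\aid)$ and $(\sw)$ give
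\[
I=\circ\otimes I\;\to\;(k^\bot\parr k)\otimes I\;\to\;k^\bot\parr(k\otimes I).
\]

For $(\mathsf{split})$, we prove $\Phi|_L\seq\Phi|_{\overline L}\to^*\Phi$ by induction on the frame $\Phi$. The restriction of an initial set to a subframe is initial.
\begin{itemize}
\item If $\Phi$ is a leaf or $\circ$, the two sides are equal.
\item If $\Phi=A\parr B$, then $(\qd)$ gives
\[
(A|_L\parr B|_L)\seq(A|_{\overline L}\parr B|_{\overline L})\;\to\;(A|_L\seq A|_{\overline L})\parr(B|_L\seq B|_{\overline L}),
\]
and we apply the induction hypothesis to $A$ and $B$.
\item If $\Phi=A\seq B$, then $A|_{\overline L}=\circ$ or $B|_L=\circ$, because $L$ is initial. In both cases
\[
(A|_L\seq B|_L)\seq(A|_{\overline L}\seq B|_{\overline L})\;=\;(A|_L\seq A|_{\overline L})\seq(B|_L\seq B|_{\overline L}),
\]
and we apply the induction hypothesis again. \qed
\end{itemize}

\subsection{Two reductions -- proof of Proposition~\ref{prop:gather}}

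(1) By induction on $C$, it is enough to move $\Psi$ across one connective. For $\parr$ this is an equality. For $\seq$ we have the splits
\[
(\Phi\seq D)\parr\Psi\;\red\;(\Phi\parr\Psi)\seq D,
\qquad
(D\seq\Phi)\parr\Psi\;\red\;D\seq(\Phi\parr\Psi).
\]
The initial set consists of the leaves of $\Phi$ and $\Psi$ in the first case, and of the leaves of $D$ in the second.

(2) We argue by induction on the number of axioms of the net $F$. If $F\neq\circ$, some variable $a$ has no incoming arc in $\G(F)$. Then $\{a,a^\bot\}$ is initial, and neither of its atoms precedes the other. Hence
\[
F\;\red\;(a\parr a^\bot)\seq(F\setminus\{a\})\;\red\;F\setminus\{a\},
\]
and the order graph of $F\setminus\{a\}$ is acyclic. \qed

\section{Complements to Section~\ref{sec:tests}}

\subsection{Adding an observer -- proof of Lemma~\ref{lem:observer}}

Write $\pi$ as $F_0\to\dots\to F_m=F$, and let $x<y$ in $F_i$. Then
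\[
F_i=C\bigl[A[x]\seq B[y]\bigr]
\]
for some contexts $A$, $B$ and $C$. For $j\ge i$, let $F_j^+$ be $F_j$ with $x$ replaced by $x\seq u$ and $y$ replaced by $v\seq y$, and put $F_j'=F_j^+\parr(u^\bot\seq v^\bot)$.

No step after $F_i$ introduces $x$ or $y$, and the rules $(\sw)$ and $(\qd)$ remain valid when an atom is replaced by a formula. Hence $F_j'\to F_{j+1}'$ for $i\le j<m$.

It remains to derive $F_i'$ from $F_i$. By $(\aid)$ and Lemma~\ref{lem:basic}(1),
\[
A[x]\;\to\;A[x\seq(u\parr u^\bot)]\;\to^*\;A[x\seq u]\parr u^\bot,
\]
and likewise $B[y]\to^*B[v\seq y]\parr v^\bot$. Therefore, by $(\qd)$ and Lemma~\ref{lem:basic}(1),
\begin{align*}
F_i\;&\to^*\;C\bigl[(A[x\seq u]\parr u^\bot)\seq(B[v\seq y]\parr v^\bot)\bigr]\\
&\to\;C\bigl[(A[x\seq u]\seq B[v\seq y])\parr(u^\bot\seq v^\bot)\bigr]\;\to^*\;F_i'.
\end{align*}
Let $\pi'$ be the proof $F_0\to\dots\to F_i\to^*F_i'\to\dots\to F_m'$. It contains the stages $F_0,\dots,F_i$ of $\pi$. For $j>i$, the atoms of $F_j$ are related in $F_j'$ exactly as in $F_j$. \qed

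\section{Complements to Section~\ref{sec:clause}}

\subsection{Reducing the clause net -- proof of Proposition~\ref{prop:reduce}}

We write $d_j$ for either output of the $j$th daimon. Let $\Gamma_{\le i}$ be the restriction of $\Gamma$ to the outputs of $d_1,\dots,d_i$, and $\Gamma_{>i}$ its restriction to the other outputs. By Remark~\ref{rem:shape}(a) the first set of outputs is initial, so
\[
\Gamma\;\red\;\Gamma_{\le i}\seq\Gamma_{>i}.
\]
We first reduce the two largest pieces, $\Gamma_{\le4}$ and $\Gamma_{>1}$.

In $\Gamma_{\le4}$, the daimons $d_2$ and $d_3$ each have an output that is an operand of the outermost $\parr$. We bring it next to the other output by Proposition~\ref{prop:gather}(1), and fire. We then split twice, and fire $d_1$ and $d_4$:
\begin{align*}
\Gamma_{\le4}\;&=\;\bigl(d_1\seq(d_3\parr d_4)\bigr)\parr\bigl((d_1\parr d_2)\seq d_4\bigr)\parr d_2\parr d_3\\
&\red^*\;\bigl(d_1\seq(S_2\parr E_3\parr d_4)\bigr)\parr\bigl((d_1\parr S_1\parr E_2)\seq d_4\bigr)\\
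&\red\;(d_1\parr d_1\parr S_1)\seq\bigl(S_2\parr E_3\parr d_4\parr(E_2\seq d_4)\bigr)\\
&\red\;(d_1\parr d_1\parr S_1)\seq(E_2\parr S_2)\seq(E_3\parr d_4\parr d_4)\\
&\red^*\;(E_1\parr S_1)\seq(E_2\parr S_2)\seq(E_3\parr S_3\parr E_4)\;=:\;P.
\end{align*}
In $\Gamma_{>1}$ we proceed in the same way, firing $d_3$ and $d_4$ first:
\begin{align*}
\Gamma_{>1}\;&=\;d_3\parr d_4\parr\bigl(d_2\seq(d_4\parr d_5)\bigr)\parr\bigl((d_2\parr d_3)\seq d_5\bigr)\\
&\red^*\;\bigl(d_2\seq(S_3\parr E_4\parr d_5)\bigr)\parr\bigl((d_2\parr S_2\parr E_3)\seq d_5\bigr)\\
&\red\;(d_2\parr d_2\parr S_2)\seq\bigl(S_3\parr E_4\parr d_5\parr(E_3\seq d_5)\bigr)\\
&\red\;(d_2\parr d_2\parr S_2)\seq(E_3\parr S_3)\seq(E_4\parr d_5\parr d_5)\\
&\red^*\;(S_1\parr E_2\parr S_2)\seq(E_3\parr S_3)\seq(E_4\parr S_4)\;=:\;Q.
\end{align*}
In both $P$ and $Q$, the relation $x<y$ implies that $x$ has smaller rank than $y$.

Erasing the key and the ports of a daimon turns each step above into a step of the same kind or into an equality. So $\Gamma_{\le i}\red^*P_i$ and $\Gamma_{>i}\red^*Q_i$, where
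\begin{itemize}
\item $P_i$ is $P$ restricted to $E_1,\dots,E_i$ and $S_1,\dots,S_{i-1}$;
\item $Q_i$ is $Q$ restricted to $S_i,\dots,S_4$ and $E_{i+1},\dots,E_4$.
\end{itemize}
Put $N_i=P_i\seq Q_i$. The ports of $P_i$ have rank at most $i$, with equality only in $E_i$. The ports of $Q_i$ have rank at least $i$, with equality only in $S_i$. Hence $N_i$ has the required property. \qed

\subsection{Every proof makes a choice -- proof of Proposition~\ref{prop:choice}}

Write $\pi$ as $F_0\to\dots\to F_m=\Gamma\parr H$. Call \emph{key atoms} the ten atoms $k_i$ and $k_i^\bot$, and call $i$ their \emph{index}. Let $F_j$ be the first stage that contains all of them. The step leading to $F_j$ is an instance of $(\aid)$ on some key $k$. So $k\parr k^\bot$ is a subformula of $F_j$, and every other atom of $F_j$ has the same relation to $k$ as to $k^\bot$.

By Remark~\ref{rem:shape}(b), $k$ and $k^\bot$ lie in two different components of $\Gamma$. Let $U$ be the set of key atoms of these two components. Define an undirected graph on $U$ by joining $x$ and $y$ when
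\[
x<y\text{ in }F_j\quad\text{and}\quad x\text{ has smaller index than }y.
\]

\emph{This graph is connected.} Each component has the form $A\seq B$, with key atoms on both sides. By Proposition~\ref{prop:persist}(1) and Remark~\ref{rem:shape}(a), every key atom of $A$ is joined to every key atom of $B$. So the key atoms of each of the two components form a connected set. Moreover $k$ has a neighbour $z$ in its own component. Since $k$ and $k^\bot$ have the same index and the same relation to $z$, the atom $z$ is also joined to $k^\bot$.

Take a syntax tree of $F_j$, and let $A'\ast B'$ be its smallest subformula containing $U$. Both $A'$ and $B'$ meet $U$. By connectedness, some edge has one end in each of them. Call its ends $x$ and $y$, where $x<y$ and $x$ has the smaller index. It follows that $\ast$ is $\seq$, that $x$ is in $A'$, and that $y$ is in $B'$.

By Remark~\ref{rem:shape}(c), we can pick for each $i\in\{1,\dots,5\}$ an atom $z_i\in U$ of index $i$, in such a way that $x=z_a$ and $y=z_b$ for some $a<b$. As $z_a$ is in $A'$ and $z_b$ is in $B'$, there is an $i$ with $a\le i<b$ such that $z_i$ is in $A'$ and $z_{i+1}$ is in $B'$. Then $z_i<z_{i+1}$ in $F_j$, which gives an arc from $k_i$ to $k_{i+1}$ in $\G(\pi)$. \qed

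\section{Complements to Section~\ref{sec:hard}}

\subsection{All tests are passed -- proof of Proposition~\ref{prop:passes}}

Fix a test $\tau$, and put $j(c,0)=0$ and $j(c,5)=n+1$ for every clause $c$. We give a time $t$ to every variable of $F_\varphi$.
\begin{itemize}
\item The variables of $S_o$ get time $4j(o)+1$, and those of $E_o$ get time $4j(o)+2$.
\item The key $k_{c,i}$ gets time $4j(c,i-1)$ if $\tau$ puts it before its ports, and time $4j(c,i)+3$ otherwise.
\end{itemize}
The key and the ports of $d_{c,i}$ then have their times in the interval $[\,4j(c,i-1),\;4j(c,i)+3\,]$. The key is strictly earlier than its ports in the first case, and strictly later in the second.

We check that $t$ increases along each arc of $\G(F_\varphi^\tau)$. For the arcs created by $\tau$, this has just been observed. An arc of $T_\varphi$ goes from time $4j(o)+1$ to time $4j(o)+2$. By Remark~\ref{rem:shape}(a), any other arc goes from a variable of $d_{c,a}$ to a variable of $d_{c,b}$ with $b\ge a+2$, and
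\[
4j(c,a)+3\;<\;4j(c,a+1)\;\le\;4j(c,b-1).
\]
So the graph is acyclic. \qed

\subsection{Large obstructions -- proof of Corollary~\ref{cor:finite}}

We may assume that $m\ge1$. The $m+1$ clauses
\[
Y_1,\quad \neg Y_1\vee Y_2,\quad\dots,\quad\neg Y_{m-1}\vee Y_m,\quad\neg Y_m
\]
are not satisfiable together, but any $m$ of them are. Pad each of them to length four with fresh variables, taking all sign patterns of the new variables. This gives an unsatisfiable 4-CNF $\varphi$ in which any $m$ clauses are satisfiable together. The net $F_\varphi$ is a proof net of pomset logic by Proposition~\ref{prop:passes} and Remark~\ref{rem:pomset}. It is not correct, by Theorem~\ref{thm:equiv}.

Each variable of $F_\varphi$ is a key or a port of exactly one $\Gamma_c$. So a subnet with at most $m$ axioms involves a set $M$ of at most $m$ clauses. It is a subnet of the net $F_M$ obtained by erasing the variables of all $\Gamma_c$ with $c\notin M$.

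Take an assignment that satisfies $M$, and define $t$ as in the proof of $1\Rightarrow2$ in Theorem~\ref{thm:equiv}. The arcs of $T_\varphi$ increase $t$ for any assignment, and each remaining clause has a true occurrence. The same proof therefore shows that $F_M\red^*\circ$. Hence $F_M$ is correct by Theorem~\ref{thm:adequacy}, and so are its subnets by Lemma~\ref{lem:basic}(2). \qed

\subsection{Linear implications -- proof of Corollary~\ref{cor:linear}}

Membership in $\NP$ follows from Theorem~\ref{thm:known}. Given a net $F$, let $B_F$ be obtained by replacing each atom $a^\bot$ by a fresh variable $a'$. Let $A_F$ be the tensor of the formulas $a\parr a'$, for $a$ ranging over the axioms of $F$. Both formulas are linear, and
\[
A_F^\bot=\bigparr_a\,(a^\bot\otimes a'^\bot).
\]
By Theorem~\ref{thm:main}, it suffices to show that $F$ is correct if and only if $A_F^\bot\parr B_F$ is provable.

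Suppose that $F$ is correct. We show, by induction along a proof of $F$, that $A_{F_i}^\bot\parr B_{F_i}$ is provable for each stage $F_i$. The steps $(\sw)$ and $(\qd)$ are copied unchanged. A step $C[\circ]\to C[a\parr a^\bot]$ is replaced by the following derivation, where $C'$ is the renamed context:
\begin{align*}
C'[\circ]\;&\to^*\;C'\bigl[(a\parr a^\bot)\otimes(a'\parr a'^\bot)\bigr]\;\to^*\;C'\bigl[a\parr a'\parr(a^\bot\otimes a'^\bot)\bigr]\\
&\to^*\;C'[a\parr a']\parr(a^\bot\otimes a'^\bot).
\end{align*}
It uses $(\aid)$ twice, then $(\sw)$ twice, and then Lemma~\ref{lem:basic}(1).

Conversely, take a proof of $A_F^\bot\parr B_F$, and substitute $a^\bot$ for $a'$ and $a$ for $a'^\bot$ throughout. This gives a proof of $F\parr\bigparr_a(a^\bot\otimes a)$. Removing the tensors $a^\bot\otimes a$ by $(\aiu)$, we conclude from Theorem~\ref{thm:known} that $F$ is provable. \qed

\end{document}
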